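\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfr}{{\mathbf r}}
\DeclareMathOperator{\Tr}{Tr}

\keywords{Transcendental numbers, Fibonacci numbers, Subspace Theorem}
\subjclass[2020]{Primary: 11J87. Secondary: 11B39.}

\begin{document}
\title[A short proof of Nguyen's theorem]{A short proof of Nguyen's theorem on reciprocals of Fibonacci and Lucas numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(F_n)$ denote the Fibonacci numbers. Nguyen proved that $\sum_k 1/F_{n_k}$ is transcendental whenever $n_{k+1}/n_k\geq c>2$, as part of a general theorem on series attached to a real quadratic unit. We prove the general theorem in about two pages. The proof applies Schmidt's Subspace Theorem once, in its original form over $\Q$, and is otherwise elementary. It also covers series of reciprocals of denominators of convergents to any real irrational algebraic number.
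\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Put $\phi=(1+\sqrt5)/2$ and $\psi=(1-\sqrt5)/2$, so that $F_n=(\phi^n-\psi^n)/\sqrt5$ and $L_n=\phi^n+\psi^n$ are the Fibonacci and Lucas numbers. The evaluation of the Millin series
\begin{equation}\label{eq:Millin}
\sum_{k=0}^{\infty}\frac{1}{F_{2^k}}=\frac{7-\sqrt5}{2}
\end{equation}
led to the following problem \cite[p.~64--65]{EG80}.

\begin{question}[Erd\H{o}s--Graham]\label{q:EG}
If the positive integers $n_k$ satisfy $n_{k+1}/n_k\geq c$ for a constant $c>1$, must $\sum_k 1/F_{n_k}$ be irrational?
\end{question}

We are concerned with transcendence. There \eqref{eq:Millin} rules out $c\leq 2$, and Nguyen \cite{Ngu22} showed that every larger constant works.

\begin{theorem}[Nguyen]\label{thm:FL}
Suppose that the positive integers $n_k$ satisfy $n_{k+1}/n_k\geq c>2$ for all $k\geq1$. For any choice of $f_k\in\{F_{n_k},L_{n_k}\}$, the sum $\sum_k 1/f_k$ is transcendental.
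\end{theorem}

Earlier work went in two directions. One compares the denominator of a partial sum with the size of the tail. This gives irrationality criteria such as Badea's \cite{Bad93} and, through Roth's theorem, it gives Theorem~\ref{thm:FL} for $c>3$. Mignotte \cite{Mig77} used a theorem of Schmidt to treat variants of \eqref{eq:Millin}. The other direction is Mahler's method \cite{Mah75,BT94}, which relies on a functional equation and so needs indices of a special shape, such as $n_k=d^k+r$. More of the history can be found in \cite[Section~1]{Ngu22} and \cite[Section~1.3]{Bad26}.

\medskip

To state Nguyen's main theorem, let $\alpha$ be a unit of a real quadratic field with $|\alpha|>1$. Write $\sigma$ for the conjugation of $\Q(\alpha)$ and $\beta=\sigma(\alpha)$, so that $|\alpha\beta|=1$. The absolute logarithmic Weil height is denoted by $h$.

\begin{theorem}[Nguyen]\label{thm:general}
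For $n\geq1$, let $a_n,b_n\in\Q(\alpha)$ and $c_n\in\Q$. Assume that $h(a_n)$, $h(b_n)$ and $h(c_n)$ are $o(n)$, and that each $u_n:=a_n\alpha^n-b_n\beta^n$ is rational. Suppose that the positive integers $n_k$ satisfy $n_{k+1}/n_k\geq c>2$ and $c_{n_k}u_{n_k}\neq0$ for all $k\geq1$. Then $\sum_k c_{n_k}/u_{n_k}$ is transcendental.
\end{theorem}

\begin{example}
Theorem~\ref{thm:FL} is the case in which $\alpha=\phi$, $c_n=1$, and each pair $(a_n,b_n)$ is either $(1/\sqrt5,1/\sqrt5)$ or $(1,-1)$.
\end{example}

The purpose of this note is to give a short proof of Theorem~\ref{thm:general}. All that we need to know about $u_n$ is that, up to a factor of small height, it is the denominator of a very good rational approximation to $\alpha$. We therefore prove the following more general statement, in which the fractions need not be reduced.

\begin{theorem}\label{thm:criterion}
Let $\theta$ be a real irrational algebraic number and let $c>2$. For $k\geq1$, let $d_k,p_k,q_k$ be integers with $d_k\neq0$, $q_k\geq2$ and $q_{k+1}\geq q_k^{c}$. Suppose that, as $k\to\infty$,
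$$|d_k|=q_k^{o(1)}\qquad\text{and}\qquad\left|\frac{p_k}{q_k}-\theta\right|=q_k^{-2+o(1)}.$$
Then $\sum_k d_k/q_k$ is transcendental.
\end{theorem}

\begin{example}
By Roth's theorem, the convergents of $\theta$ satisfy the approximation hypothesis. So if $q_k\geq2$ are denominators of convergents of $\sqrt[3]{2}$, say, and $q_{k+1}\geq q_k^c$ with $c>2$, then $\sum_k\pm1/q_k$ is transcendental for every choice of signs.
\end{example}

The only previous proof of Theorem~\ref{thm:general} that we know of is Nguyen's; our comparison is with the 2020 arXiv version of \cite{Ngu22}. Assuming that the sum is algebraic, he bounds $n_{k+1}/n_k$ by Roth's theorem, expands summands into geometric series, shows that the sum lies in $\Q(\alpha)$, and then shows that it is fixed by $\sigma$, which contradicts its irrationality. This takes three rounds of the Subspace Theorem over number fields. Each is prepared by the choice of a minimal expression, which guards against uninformative linear relations among the many terms.

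The main simplification here is that \emph{the numerator of the partial sum is never expanded}. It is an integer, and it enters the Subspace Theorem as a single coordinate. The other coordinates come from the $2^m$ subproducts of the last $m$ fractions $p_k/q_k$. Every non-trivial linear relation among these coordinates can be refuted by comparing orders of magnitude. Hence no minimal expression is needed, and neither are geometric series, an upper bound on $n_{k+1}/n_k$, or a separate treatment of sums lying in $\Q$ or $\Q(\alpha)$.

Several ingredients are borrowed. From \cite{Ngu22} we keep the idea of splitting a product of $m$ consecutive denominators into $2^m$ terms of well separated sizes, and of paying for the earlier denominators with the smallness of $(2/c)^m$. Taking a nearby integer as one coordinate, and then studying the relation that expresses it through the others, follows Corvaja and Zannier \cite[Lemma~3]{CZ04}; Kulkarni, Mavraki and Nguyen \cite{KMN19} extended their argument to sums of powers. For $m=2$, the forms $\Lambda_I$ of Section~\ref{sec:relation} are familiar from work on transcendental continued fractions, for example \cite{Bug13}.

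\section{The Subspace Theorem}
Our only deep tool is the following theorem of Schmidt \cite{Sch72}; see also \cite[Chapter~7]{BG06}. We write $\|\cdot\|$ for the maximum norm.

\begin{theorem}[Subspace Theorem]\label{thm:Subspace}
Let $\Lambda_1,\ldots,\Lambda_n$ be linearly independent linear forms in $n\geq2$ variables with real algebraic coefficients, and let $\delta>0$. The non-zero points $\bfx\in\Z^n$ with
$$|\Lambda_1(\bfx)\cdots\Lambda_n(\bfx)|<\|\bfx\|^{-\delta}$$
lie in a finite union of proper linear subspaces of $\Q^n$.
\end{theorem}

\section{Preliminary results}\label{sec:prelim}
In this section and the next, the hypotheses of Theorem~\ref{thm:criterion} are in force. Put
$$s=\sum_{k=1}^\infty\frac{d_k}{q_k},\qquad s_N=\sum_{k=1}^N\frac{d_k}{q_k},\qquad Q_N=q_1\cdots q_N,\qquad r_k=\frac{p_k}{q_k},\qquad \epsilon_k=r_k-\theta.$$
The $\epsilon_k$ tend to $0$ and are non-zero for large $k$. Since $Q_{N+1}\geq q_2\cdots q_{N+1}$, we have
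\begin{equation}\label{eq:growth}
Q_{N+1}\geq Q_N^{c},\qquad\text{that is,}\qquad q_{N+1}\geq Q_N^{c-1}.
\end{equation}
The ratio of consecutive terms of the series tends to $0$, so the tail $s-s_N$ is asymptotic to its first term. As $q_{N+1}\geq q_N^c$ and $c>2$, for large $N$ we get
\begin{equation}\label{eq:tail}
0<|s-s_N|=q_{N+1}^{-1+o(1)}=o(|\epsilon_N|).
\end{equation}
Fix $j\geq1$. Then $|\epsilon_{N+1}\cdots\epsilon_{N+j-1}|\geq Q_{N+j-1}^{-2+o(1)}$, where an empty product is $1$, while \eqref{eq:growth} gives $|\epsilon_{N+j}|\leq Q_{N+j-1}^{-2(c-1)+o(1)}$. As $c>2$, it follows that
\begin{equation}\label{eq:separation}
\epsilon_{N+j}=o(|\epsilon_{N+1}\cdots\epsilon_{N+j-1}|)\qquad(N\to\infty).
\end{equation}

A polynomial is called \emph{multi-affine} if it has degree at most $1$ in each variable.

\begin{lemma}\label{lem:vanishing}
Let $j\geq0$ and let $g\in\R[T_1,\ldots,T_j]$ be multi-affine. If
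$$g(r_{N+1},\ldots,r_{N+j})=o(|\epsilon_{N+1}\cdots\epsilon_{N+j}|)$$
as $N\to\infty$ through some infinite set, then $g=0$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, then $g$ is a constant that is $o(1)$. If $j\geq1$, write $g=g_0+(T_j-\theta)g_1$ with $g_0,g_1$ multi-affine in $T_1,\ldots,T_{j-1}$. With $\bfr=(r_{N+1},\ldots,r_{N+j-1})$, the hypothesis reads
$$g_0(\bfr)+\epsilon_{N+j}\,g_1(\bfr)=o(|\epsilon_{N+1}\cdots\epsilon_{N+j}|).$$
Since $\bfr$ is bounded, $g_0(\bfr)=O(|\epsilon_{N+j}|)$. By \eqref{eq:separation} and the induction hypothesis, $g_0=0$. After dividing the displayed relation by $\epsilon_{N+j}$, the induction hypothesis gives $g_1=0$ as well.
\end{proof}

\section{An algebraic sum forces a linear relation}\label{sec:relation}
Since $c>2$, we may fix an integer $m\geq1$ such that
\begin{equation}\label{eq:m}
(2/c)^m<c-2.
\end{equation}

\begin{proposition}\label{prop:relation}
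Suppose that $s$ is algebraic. Then there are $\lambda\in\Q$ and a multi-affine $f\in\Q[T_1,\ldots,T_m]$, not both zero, such that for infinitely many $N$,
\begin{equation}\label{eq:relation}
\lambda s_{N+m}=f(r_{N+1},\ldots,r_{N+m}).
\end{equation}
\end{proposition}

\begin{proof}
Let $I$ run over the subsets of $\{1,\ldots,m\}$. In the $2^m+1$ variables $X_I$ and $Y$, consider the linear forms
$$\Lambda_I=\sum_{J\subseteq I}(-\theta)^{|I\setminus J|}X_J\qquad\text{and}\qquad\Lambda=Y-sX_{\emptyset}.$$
Their coefficients are real and algebraic. If we list the sets $I$ by increasing size and put $Y$ and $\Lambda$ last, their matrix is triangular with ones on the diagonal. So they are linearly independent.

Write $Q=Q_{N+m}$, and let $\bfx_N$ be the point with coordinates
$$X_I=Q\prod_{i\in I}r_{N+i},\qquad Y=Qs_{N+m}.$$
These are integers, and $Q\leq\|\bfx_N\|=O(Q)$. By \eqref{eq:tail} and \eqref{eq:growth},
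$$|\Lambda(\bfx_N)|=Q\,|s-s_{N+m}|\leq Q^{2-c+o(1)}.$$
Moreover $\Lambda_I(\bfx_N)=Q\prod_{i\in I}\epsilon_{N+i}$. Each $i$ belongs to exactly $2^{m-1}$ of the sets $I$, and $Q=Q_Nq_{N+1}\cdots q_{N+m}$. Hence
$$\prod_I|\Lambda_I(\bfx_N)|=Q_N^{2^m}\prod_{i=1}^m\bigl(q_{N+i}^2|\epsilon_{N+i}|\bigr)^{2^{m-1}}=Q_N^{2^m}Q^{o(1)}\leq Q^{(2/c)^m+o(1)},$$
where the last step uses $Q\geq Q_N^{c^m}$, a consequence of \eqref{eq:growth}.

The product of all the forms at $\bfx_N$ is thus at most $Q^{(2/c)^m-(c-2)+o(1)}$ in absolute value. By \eqref{eq:m}, this is less than $\|\bfx_N\|^{-\delta}$ for some fixed $\delta>0$ and all large $N$. By Theorem~\ref{thm:Subspace}, some non-zero linear form with rational coefficients vanishes at $\bfx_N$ for infinitely many $N$. Dividing this equation by $Q$ gives \eqref{eq:relation}.
\end{proof}

\section{The proofs of Theorems~\ref{thm:criterion} and~\ref{thm:general}}

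\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $s$ is algebraic. Take $\lambda$ and $f$ from Proposition~\ref{prop:relation}, and let $N\to\infty$ through the solutions of \eqref{eq:relation}. Write $f=f_0+T_mf_1$ with $f_0,f_1\in\Q[T_1,\ldots,T_{m-1}]$ multi-affine, and put
$$g=f_0+\theta f_1-\lambda s,\qquad\bfr=(r_{N+1},\ldots,r_{N+m-1}).$$
Then \eqref{eq:relation} becomes
\begin{equation}\label{eq:final}
g(\bfr)+\epsilon_{N+m}\,f_1(\bfr)=\lambda(s_{N+m}-s).
\end{equation}
By \eqref{eq:tail}, the right-hand side is $o(|\epsilon_{N+m}|)$. Hence $g(\bfr)=O(|\epsilon_{N+m}|)$, and \eqref{eq:separation} and Lemma~\ref{lem:vanishing} give $g=0$.

So the polynomial $f_0+\theta f_1$ is constant. Since $f_0$ and $f_1$ have rational coefficients and $\theta$ is irrational, both $f_0$ and $f_1$ are constant. Now \eqref{eq:final} reads
$$\epsilon_{N+m}\,f_1=\lambda(s_{N+m}-s)=o(|\epsilon_{N+m}|),$$
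which forces $f_1=0$. Then $\lambda=0$, because $s_{N+m}\neq s$ by \eqref{eq:tail}. Finally $f_0=g=0$. Thus $\lambda$ and $f$ are both zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $x\in\Q(\alpha)$, let $\Tr(x)=x+\sigma(x)$. Since $u_n$ is rational, $2u_n=\Tr(u_n)=\Tr\bigl((a_n-\sigma(b_n))\alpha^n\bigr)$. Therefore
$$\frac{u_{n_k}}{c_{n_k}}=\Tr(\gamma_k\alpha^{n_k}),\qquad\text{where}\quad\gamma_k=\frac{a_{n_k}-\sigma(b_{n_k})}{2c_{n_k}}.$$
Here $\gamma_k\neq0$ because $u_{n_k}\neq0$, and $h(1/\gamma_k)=h(\gamma_k)=o(n_k)$.

Let $d_k$ be the leading coefficient of the minimal polynomial of $\gamma_k$ over $\Z$, with its sign chosen so that $d_ku_{n_k}/c_{n_k}>0$. The Mahler measure of an algebraic number $\gamma$ equals $e^{h(\gamma)\deg\gamma}$ \cite[Section~1.6]{BG06}. Applied to $\gamma_k$ and $1/\gamma_k$, this shows that $|d_k|$, $|\gamma_k|$ and $|\sigma(\gamma_k)|$ lie between $e^{-2h(\gamma_k)}$ and $e^{2h(\gamma_k)}$. So all three are $|\alpha|^{o(n_k)}$, and the algebraic integer $\xi_k=d_k\gamma_k\alpha^{n_k}$ satisfies
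$$|\xi_k|=|\alpha|^{n_k+o(n_k)},\qquad|\sigma(\xi_k)|=|\alpha|^{-n_k+o(n_k)}.$$

Define the rational integers $q_k=\Tr(\xi_k)>0$ and $p_k=\Tr(\alpha\xi_k)$. Then
$$\frac{c_{n_k}}{u_{n_k}}=\frac{d_k}{q_k},\qquad q_k=|\alpha|^{n_k+o(n_k)},\qquad |d_k|=q_k^{o(1)},$$
and
$$|p_k-\alpha q_k|=|(\beta-\alpha)\sigma(\xi_k)|=q_k^{-1+o(1)}.$$
Fix $c'$ with $2<c'<c$. For all large $k$ we have $q_k\geq2$ and $q_{k+1}\geq q_k^{c'}$. Discarding finitely many terms changes the sum by a rational number, so Theorem~\ref{thm:criterion}, with $\theta=\alpha$ and with $c'$ in place of $c$, completes the proof.
\end{proof}

\begin{remark}
At the boundary $c=2$, a relation of the form \eqref{eq:relation} does occur. For $N\geq1$ one has (see \cite{Goo74})
$$\sum_{k=0}^N\frac1{F_{2^k}}=4-\frac{F_{2^N+1}}{F_{2^N}},$$
and letting $N\to\infty$ gives the value $4-\phi$ in \eqref{eq:Millin}. The proof above shows that for $c>2$ an algebraic sum would have to come from an identity of this kind, and that the tail of the series is too small for such an identity to hold.
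\end{remark}

\end{document}
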